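# Periodic spectra of non-self-adjoint Dirac operators with summable, continuous and smooth potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Makin characterized the periodic and antiperiodic spectra of Dirac operators with complex $L^2$ potentials. We solve this problem in every $L^p$, $1\le p\le\infty$, in $C$, and in the Sobolev, Hölder and Besov scales. The criterion is that the squared gaps be the Fourier coefficients of a convolution of two functions from the given space. For $L^1$ this imposes no restriction. We also show that every absolutely convergent Fourier series is a convolution of two continuous functions. Consequently, every $L^2$ potential is isospectral to a continuous periodic one.

## 1. Introduction

Consider the Dirac system
$$
\begin{pmatrix}0&1\\-1&0\end{pmatrix}y'+\begin{pmatrix}V_1&V_2\\V_2&-V_1\end{pmatrix}y=\lambda y,
$$
where $V_1,V_2$ are complex integrable functions on $\mathbb T=\mathbb R/\pi\mathbb Z$. In the variables $y_1\pm iy_2$ it becomes
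$$
y'=(i\lambda J+W)y,\qquad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad W=\begin{pmatrix}0&u\\v&0\end{pmatrix},\tag{1}
$$
with $u=V_2-iV_1$ and $v=V_2+iV_1$. We identify $W$ with $(u,v)$ and write $W\in X$ if $u,v\in X$.

Let $E(x,\lambda)$ be the fundamental matrix with $E(0,\lambda)=I$. Put
$$M=E(\pi,\cdot),\qquad \Delta=\tfrac12\operatorname{tr}M,\qquad M^\circ=M-\Delta I.$$
The function $\Delta$ is the *discriminant*. The periodic ($\theta=0$) or antiperiodic ($\theta=1$) *spectrum* is the multiset of zeros of the characteristic determinant $\Delta-(-1)^\theta$. We write it as
$$
\lambda_{n,j}=2n+\theta+\varepsilon_{n,j},\qquad n\in\mathbb Z,\ j=1,2.\tag{2}
$$

### Known results

The self-adjoint $L^2$ problem was solved by Misyura [10]; see also Korotyaev [6]. Building on Tkachenko [13], Makin [7] proved two characterizations for complex $L^2$ potentials.

* The discriminants are the functions $\cos\pi\lambda+f(\lambda)$ with $f$ in the Paley–Wiener space $PW_\pi$ and $\sum|f(n)|<\infty$.
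* The spectra are the multisets (2) with
$$
(\varepsilon_{n,j})\in\ell^2,\qquad \sum_k\Big|\sum_n\frac{\varepsilon_{n,1}+\varepsilon_{n,2}}{2n-2k-1}\Big|<\infty.\tag{3}
$$

He later treated other two-point boundary conditions, again in $L^2$ [8, 9].

For $L^p$ potentials, the self-adjoint problem with separated boundary conditions was solved in [1], and non-self-adjoint Krein accelerants were studied in [11]. Djakov and Mityagin [4] characterized the smoothness of a given complex potential, in weighted $L^2$-Sobolev spaces, by its gaps together with its Dirichlet eigenvalues.

### New results

Let $\mathcal Fk(\lambda)=\int k(t)e^{i\lambda t}dt$ and
$$\mathcal P=\mathcal FL^1(-\pi,\pi),\qquad \mathcal D=\cos\pi\lambda+\mathcal P.$$
If $\Delta\in\mathcal D$ and $|n|$ is large, then $\Delta^2-1$ has exactly two zeros $\lambda_n^\pm$ within distance $1/2$ of $n$. Put $\gamma_n^2=(\lambda_n^+-\lambda_n^-)^2$. The finitely many remaining terms of the sequence $\gamma^2$ are arbitrary.

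Call the following spaces on $\mathbb T$ *admissible*:

* $L^p$ for $1\le p\le\infty$, and $W^{m,p}$ for $m\in\mathbb N$, $1\le p<\infty$;
* $C^m$ for $m=0,1,\dots,\infty$, and the real-analytic class $C^\omega$;
* $B^s_{p,q}$ for $s>0$, $1\le p,q\le\infty$. These include $H^s$ and the Hölder spaces $C^s$.

With $\hat a(n)=\frac1\pi\int_0^\pi a(x)e^{-2inx}dx$, put
$$\widehat X=\{\hat a:a\in X\},\qquad \Pi(X)=\{\hat a\,\hat b:a,b\in X\}.$$

**Theorem 1.** *Let $X$ be admissible. An entire function $\Delta$ is the discriminant of a potential in $X$ if and only if $\Delta\in\mathcal D$ and $\gamma^2\in\Pi(X)$.*

*Moreover, let $\Delta\in\mathcal D$ and $\gamma^2=ab$ with $a,b\in\widehat{L^1}$. Then a single potential with discriminant $\Delta$ lies in every admissible $X$ for which $a,b\in\widehat X$.*

Either spectrum determines $\Delta$ (see §7), so this also characterizes the spectra. The next three theorems make the criterion explicit. For a multiset (2), put
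$$\alpha_n=\varepsilon_{n,1}+\varepsilon_{n,2},\qquad \beta_n=\varepsilon_{n,1}\varepsilon_{n,2}.$$

**Theorem 2.** *The discriminants of $L^1$ potentials are exactly the functions in $\mathcal D$. A multiset is the periodic (antiperiodic) spectrum of an $L^1$ potential if and only if it has an enumeration (2) with $\alpha,\beta\in\widehat{L^1}$.*

In particular, every sequence with $(\varepsilon_{n,j})\in\ell^2$ is a spectrum, including the counterexample in [7].

**Theorem 3.** *(a) $\Pi(C)=\ell^1$. That is, every absolutely convergent Fourier series is a convolution of two continuous functions.*

*(b) Every $L^2$ potential has the same discriminant as a continuous periodic potential. Thus Makin's conditions are necessary and sufficient in $C(\mathbb T)$ and in each $L^p$, $2\le p\le\infty$.*

*(c) For $s>0$, every $H^s$ potential has the same discriminant as a potential in $H^s\cap C^s$.*

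**Theorem 4.** *Let $4/3\le p\le\infty$.*

*(a) A function $\cos\pi\lambda+f$ with $f\in\mathcal P$ is the discriminant of an $L^p$ potential if and only if $(f(n))_n\in\Pi(L^p)$.*

*(b) A multiset is the periodic (antiperiodic) spectrum of an $L^p$ potential if and only if it has an enumeration (2) with $\alpha\in\ell^2$, $\beta\in\Pi(L^p)$ and*
$$
\Big(\sum_n\Big[\frac{\alpha_n}{2n-2k-1}+\frac{\beta_n}{(2n-2k-1)^2}\Big]\Big)_{k\in\mathbb Z}\in\Pi(L^p).\tag{4}
$$

Makin's two theorems are the case $p=2$ of Theorem 4. For $1<p<4/3$ the characterization is that of Theorem 1; we do not reduce it to the form (4). The cases $X=H^s,C^\infty,C^\omega$ of Theorem 1 are closely related to [4, 13], and necessity is known there. To my knowledge, the non-Hilbert cases and Theorem 3 are new.

## 2. Sequences and entire functions

Let $A=\widehat{L^1}$, with norm $\|\hat a\|=\frac1\pi\int_0^\pi|a|$, and let $R=\mathbb C+A$. Under pointwise multiplication $R$ is a Banach algebra. Its characters are $r\mapsto r_n$ and $r\mapsto r_\infty=\lim r_n$.

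After finitely many terms of $r\in R$ are changed, any function holomorphic near $r_\infty$ can be applied to $r$. Call $r$ a *unit* if $r_\infty\ne0$. Up to finitely many terms, a unit has an inverse and a square root in $R$. **Except in §§3 and 6 and in the proof of Theorem 2, identities between sequences are meant for large $|n|$.**

For admissible $X$, the sets $\widehat X$ and $\Pi(X)$ are invariant under multiplication by $R$, under $n\mapsto-n$, and under changes of finitely many terms. We use the de la Vallée Poussin multipliers $\chi_N(n)=\min(1,(2-|n|/N)_+)$. They are bounded in $A$, and $(1-\chi_N)a\to0$ in $A$ for every $a\in A$.

Let $G(z)=\sum g_jz^j$ be an entire $R$-valued function, and let $\xi,\eta\in A$. Then
$$
G(\xi):=\sum g_j\xi^j=(G_n(\xi_n))_n\in G_\infty(0)+A,\qquad G(\xi)-G(\eta)\in(\xi-\eta)R.\tag{5}
$$
For compactly supported $k\in L^1(\mathbb R)$, periodization gives $\|(\mathcal Fk(n))_n\|_A\le\|k\|_1$. Hence
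$$
z\mapsto(\mathcal Fk(n+z))_n=\sum_{r\ge0}\frac{z^r}{r!}\big(\mathcal F[(it)^rk](n)\big)_n\tag{6}
$$
is entire with values in $A$. Therefore $F^\sharp(z):=((-1)^nF(n+z))_n$ is entire with values in $R$ whenever $F\in\mathbb C\cos\pi\lambda+\mathbb C\sin\pi\lambda+\mathcal P$.

We also use two elementary facts.

**(F1)** If $F\in\mathcal P$, then $F(\lambda)=o(e^{\pi|\operatorname{Im}\lambda|})$ as $|\lambda|\to\infty$. On the circles $|\lambda|=N+\frac12$ one has $|\sin\pi\lambda|\ge ce^{\pi|\operatorname{Im}\lambda|}$. The same bound holds for $\cos\pi\lambda-1$ on the circles $|\lambda|=2N+1$.

**(F2)** Let $F$ be the Fourier transform of a finite measure on $[-\pi,\pi]$, and let $F(\mu)=0$. Integration by parts gives $F/(\lambda-\mu)\in\mathcal P$. So *moving a zero*, that is, multiplying by $(\lambda-\mu')/(\lambda-\mu)$, changes $F$ by an element of $\mathcal P$.

A dot denotes $d/d\lambda$. For simple zeros, results of the following kind appear in [5].

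**Lemma 5.** *Let $\Delta\in\mathcal D$. For large $|n|$, the disc $|\lambda-n|\le\frac12$ contains exactly two zeros $n+\kappa_n\pm\gamma_n/2$ of $\Delta^2-1$ and one zero $n+\xi_n$ of $\dot\Delta$. The sequences $\kappa,\gamma^2,\xi$ belong to $A$. There is an entire $R$-valued function $U$ with $U_\infty(0)=\pi^2$ such that*
$$
\Delta^\sharp(z)^2-1=U(z)\big(\gamma^2/4-(z-\kappa)^2\big).\tag{7}
$$
*Moreover,*
$$
\xi-\kappa\in\gamma^2R,\qquad \Delta^\sharp(\xi)^2-1=(\text{unit})\cdot\gamma^2.\tag{8}
$$

*Proof.* Let $G=(\Delta^\sharp)^2-1$. Then $G_n\to G_\infty=-\sin^2\pi z$ locally uniformly, and Rouché's theorem gives the number of zeros.

Replace the finitely many exceptional $G_n$ by $G_\infty$. Then $G(z)$ is invertible in $R$ for $|z|=\frac12$. The power sums of the two zeros are
$$\frac1{2\pi i}\oint_{|z|=1/2}z^jG'(z)G(z)^{-1}dz,\qquad j=1,2.$$
They lie in $R$ and tend to $0$, so $\kappa,\gamma^2\in A$. The same argument applied to $(\dot\Delta)^\sharp$ gives $\xi\in A$. The quotient in (7) is
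$$
U(z)=\frac1{2\pi i}\oint_{|w|=r}\frac{G(w)}{\gamma^2/4-(w-\kappa)^2}\,\frac{dw}{w-z},\qquad r>\max(1,|z|),
$$
so it is entire with values in $R$.

The equation $G'(\xi)=0$ reads
$$(\xi-\kappa)\big[2U(\xi)+(\xi-\kappa)U'(\xi)\big]=U'(\xi)\gamma^2/4.$$
The bracket is a unit, which proves the first part of (8). Substitution in (7) proves the second. ∎

Let $\Sigma_m(x)=\{x>s_1>\dots>s_m>0\}$ and $\Sigma_m=\Sigma_m(\pi)$. The form $\sigma(s)=s_1-s_2+\dots\pm s_m$ maps $\Sigma_m(x)$ into $[0,x]$. Since $WJ=-JW$, Picard iteration gives
$$
e^{-i\lambda xJ}E(x,\lambda)=I+\sum_{m\ge1}\int_{\Sigma_m(x)}e^{-2i\lambda\sigma(s)J}W(s_1)\cdots W(s_m)\,ds.\tag{9}
$$
Put $\omega=|u|+|v|$ and take $\sigma$ as one of the integration variables. The entries of the $m$-th term are then Fourier transforms of functions in $L^1(-2\pi,2\pi)$. These functions depend continuously on $x$ and have norm at most $\|\omega\|_1^m/m!$.

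At $x=\pi$ we have $|\pi-2\sigma|\le\pi$. Hence the entries of $M-e^{i\pi\lambda J}$ lie in $\mathcal P$, and **every discriminant lies in $\mathcal D$**.

## 3. Construction of a summable potential

Let $\mathbf 1=(1,1)^T$. This section proves the following statement.

**Proposition 6.** *Let $\Delta\in\mathcal D$ and $\eta,y\in A$ satisfy $\Delta(n+\eta_n)^2-1=y_n^2$ for large $|n|$. Then there is $W\in L^1$ with discriminant $\Delta$ such that*
$$M^\circ(n+\eta_n)\mathbf 1=(-1)^ny_n\mathbf 1\quad\text{for large }|n|.$$

**Lemma 7.** *Let $\eta\in A$, and suppose the points $\mu_n=n+\eta_n$ are distinct. Then $\mathcal S_\eta k=(\mathcal Fk(\mu_n))_n$ defines an isomorphism $L^1(-\pi,\pi)\to A$.*

*There is a unique $S\in\sin\pi\lambda+\mathcal P$ vanishing at all $\mu_n$. These are its only zeros, and they are simple. The sequence $d_n=(-1)^n\dot S(\mu_n)$ lies in $\pi+A$ and depends continuously on $\eta$. Finally,*
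$$
\sum_n\frac{\mathcal F\phi(-\mu_n)}{\dot S(\mu_n)}=0\qquad\text{for }\phi\in C_c^\infty(-\pi,\pi).\tag{10}
$$

*Proof.* The map $\mathcal S_0$ is an isomorphism. Multiplication by an element of $A$ is compact on $A$, since finitely supported sequences are dense. By (6), $\mathcal S_\eta-\mathcal S_0$ is compact and depends continuously on $\eta$ in norm.

It therefore suffices to prove injectivity. Suppose $0\ne F\in\mathcal P$ vanishes at all $\mu_n$. Moving finitely many zeros gives a nonzero element of the kernel of $\mathcal S_{(1-\chi_N)\eta}$. This is impossible for large $N$, because that operator tends to $\mathcal S_0$.

Since $(\sin\pi\mu_n)\in A$, the function $S$ exists and is unique, and $d\in\pi+A$ is continuous in $\eta$. By (F1) and Rouché's theorem, $S$ has exactly $2N+1$ zeros in $|\lambda|<N+\frac12$ for large $N$. This proves the assertion about its zeros. Integrating $\mathcal F\phi(-\lambda)/S(\lambda)=O(|\lambda|^{-2})$ over the same circles gives (10). ∎

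The next lemma is a version of Krein's construction; compare [1, 11]. For $h\in L^1(-2\pi,2\pi)$ and $0<x\le\pi$, put
$$(H_xk)(s)=\int_{-x}^xh(t-s)k(t)\,dt,\qquad |s|<x.$$

**Lemma 8.** *Suppose $|\langle(I+H_\pi)k,k\rangle|\ge c\|k\|_2^2$ on $L^2(-\pi,\pi)$, with $c>0$. Suppose $k_\pm\in L^1(-\pi,\pi)$ satisfy*
$$
(I+H_\pi)k_\pm=-h(\pm\pi-\cdot).\tag{11}
$$
*Then some $W\in L^1$ has $M(\lambda)\mathbf 1=\big(e^{i\pi\lambda}+\mathcal Fk_+(\lambda),\ e^{-i\pi\lambda}+\mathcal Fk_-(\lambda)\big)^T$.*

*Proof.* **Step 1: a uniform estimate.** Fix a bounded $h^0$ with $\|h-h^0\|_1<\frac14$. For all kernels in a small $L^1$-neighbourhood of $h$, the lower bound holds with $c/2$. By restriction it holds for every $x$. For these kernels $H_x=H_x^0+H_x^1$, where $H_x^0$ has kernel $h^0$ and the kernel of $H_x^1$ has $L^1$ norm at most $\frac12$. The constants below are uniform in $x$ and on this neighbourhood.

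Let $(I+H_x)k=g$ with $k,g\in L^1$, and put $k^1=(I+H_x^1)^{-1}g$. Then $(I+H_x^1)(k-k^1)=-H_x^0k$, so $k-k^1$ is bounded. Also $(I+H_x)(k-k^1)=-H_x^0k^1$, so $\|k-k^1\|_2\le C\|g\|_1$. Hence
$$
\|k\|_1\le C\|(I+H_x)k\|_1.\tag{12}
$$

**Step 2: smooth kernels.** For a smooth kernel in the neighbourhood, solve
$$(I+H_x)K_\pm(x,\cdot)=-h(\pm x-\cdot).$$
The solutions are smooth on the triangle $|s|\le x\le\pi$. Indeed, after rescaling to $[-1,1]$, the operators are invertible on $C[-1,1]$ by the Fredholm alternative and depend smoothly on $x\in[0,\pi]$. The equation itself then gives joint smoothness.

Put $u(x)=2K_+(x,-x)$ and $v(x)=2K_-(x,x)$. Differentiating and integrating by parts gives
$$
(I+H_x)(\partial_x+\partial_s)K_+=-u(x)h(-x-\cdot),\qquad
(I+H_x)(\partial_x-\partial_s)K_-=-v(x)h(x-\cdot).
$$
By uniqueness, $(\partial_x+\partial_s)K_+=uK_-$ and $(\partial_x-\partial_s)K_-=vK_+$. Another integration by parts shows that
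$$y_\pm(x)=e^{\pm i\lambda x}+\int_{-x}^xK_\pm(x,t)e^{i\lambda t}dt$$
solves (1) with $y(0)=\mathbf 1$.

**Step 3: passage to the limit.** For continuous $K$ on the triangle, let
$$
\|K\|_\pm=\int_0^{2\pi}\sup_{r/2\le x\le\pi}|K(x,\pm(x-r))|\,dr.
$$
Then $\sup_x\|K(x,\cdot)\|_1\le\|K\|_\pm$. Young's inequality gives $\|HK\|_\pm\le\|h\|_1\|K\|_\pm$, where $H$ acts as $H_x$ for each $x$. If $(I+H)K=g$, then (12) yields
$$\|K\|_\pm\le\|g\|_\pm+\tfrac12\|K\|_\pm+2\pi\|h^0\|_\infty C\|g\|_\pm.$$
Thus $\|K\|_\pm\le C'\|g\|_\pm$.

Take smooth $h_j\to h$ in $L^1$, with solutions $K^j_\pm$. The last estimate shows first that $\|K^j_\pm\|_\pm$ is bounded. Applied to differences, it then gives
$$\|K^j_\pm-K^l_\pm\|_\pm\le C\|h_j-h_l\|_1.$$
These two norms dominate $\|u_j-u_l\|_1$ and $\|v_j-v_l\|_1$ respectively. So the potentials converge in $L^1$ to some $W$, and their monodromy matrices converge to that of $W$. Finally, $K^j_\pm(\pi,\cdot)\to k_\pm$ in $L^1$ by (12). ∎

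*Proof of Proposition 6.* The low nodes are chosen by the half-plane device used in [7].

**Step 1: nodes and multipliers.** Fix $\delta>0$ so small that the two roots of $c+c^{-1}=2w$ have the following properties:

* if $|w|<2\delta$, they lie within $\frac1{10}$ of $i$ and $-i$ respectively;
* if $|w-1|<2\delta$, both lie within $\frac1{10}$ of $1$.

Choose $N_0$ with $|\Delta(\lambda)-\cos\pi\lambda|<\delta$ for real $|\lambda|\ge N_0$. Put $\mu_n^0=n$ for $|n|>N_0$. Choose $\mu^0_{-N_0}<\dots<\mu^0_{N_0}$ in $(N_0,N_0+1)$ with $|\cos\pi\mu_n^0|<\delta$. For large $N>N_0$, set
$$\mu_n=\mu_n^0+(1-\chi_N(n))\eta_n.$$
These points are distinct, and $\mu-\mu^0\to0$ in $A$ as $N\to\infty$.

Let $S,d$ and $S^0,d^0$ be given by Lemma 7 for $\mu$ and $\mu^0$. By uniqueness, $S^0$ is real on $\mathbb R$. Its zeros are simple and increase with $n$, so $d_n^0$ has constant sign. Since $d_n^0\to\pi$, we have $\inf d_n^0>0$. Also $d\to d^0$ uniformly as $N\to\infty$.

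Choose roots $c_n$ of $c_n+c_n^{-1}=2(-1)^n\Delta(\mu_n)$ as follows:

* for $|n|\le N_0$, take the root with $c_n^{-1}$ near $i$;
* for $N_0<|n|<2N$, take either root;
* for $|n|\ge2N$, take $c_n=(-1)^n\Delta(\mu_n)+y_n$.

For large $N$ we then have $(c_n)\in1+A$ and
$$
|c_n^{-1}|\le2,\qquad \operatorname{Re}(e^{-i\pi/4}c_n^{-1})\ge\tfrac12\qquad\text{for all }n.\tag{13}
$$

**Step 2: the kernel.** Put $\rho_n=1/(2c_nd_n)$, so that $\rho\in\frac1{2\pi}+A$. Expand $e^{i(\mu_n-n)t}$ in powers of $t$. The sequences $\rho-\frac1{2\pi}$ and $(\rho_n(\mu_n-n)^r)_n$, $r\ge1$, lie in $A$, and their norms grow at most geometrically. Hence, as distributions on $(-2\pi,2\pi)$,
$$\sum_n\rho_ne^{i\mu_nt}=\delta_0+h(t),\qquad h\in L^1(-2\pi,2\pi).$$
For $\phi\in C_c^\infty(-\pi,\pi)$ and $|t|\le\pi$ it follows that
$$
\sum_n\rho_ne^{i\mu_nt}\mathcal F\phi(-\mu_n)=\phi(t)+\int h(t-s)\phi(s)\,ds,\tag{14}
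$$
with uniform convergence. In particular, for $k\in C_c^\infty(-\pi,\pi)$,
$$\langle(I+H_\pi)k,k\rangle=\sum_n\rho_n\,\mathcal Fk(\mu_n)\,\overline{\mathcal Fk(\bar\mu_n)}.$$

Let $\epsilon=\sup|\mu_n-\mu_n^0|$. The two sequences of nodes differ only where $\mu_n^0=n$. Taylor expansion and Parseval's identity therefore give
$$\|(\mathcal Fk(\mu_n)-\mathcal Fk(\mu_n^0))_n\|_{\ell^2}\le\sqrt{2\pi}\,(e^{\pi\epsilon}-1)\|k\|_2,$$
and likewise for $\bar\mu_n$.

The map $k\mapsto(\mathcal Fk(\mu_n^0))_n$ is injective by Lemma 7. It is also a finite-rank perturbation of the Fourier isomorphism $L^2\to\ell^2$, so it is an isomorphism. Consequently, uniformly in $k$,
$$
\langle(I+H_\pi)k,k\rangle=\sum_n\frac{|\mathcal Fk(\mu_n^0)|^2}{2c_nd_n^0}+o(1)\|k\|_2^2\qquad(N\to\infty).
$$
By (13), the lower bound required in Lemma 8 holds for large $N$. Fix such an $N$.

**Step 3: the potential.** By Lemma 7 there are $k_\pm\in L^1(-\pi,\pi)$ with
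$$e^{\pm i\pi\mu_n}+\mathcal Fk_\pm(\mu_n)=(-1)^nc_n\qquad\text{for all }n.$$
Integrate (14) against the measure $\delta_{\pm\pi}+k_\pm(t)\,dt$. The left side vanishes by (10). Since $\phi$ is arbitrary, (11) follows.

Lemma 8 now gives $W\in L^1$ with $M(\mu_n)\mathbf 1=(-1)^nc_n\mathbf 1$. As $\det M=1$, the discriminant of $W$ equals $(-1)^n(c_n+c_n^{-1})/2=\Delta(\mu_n)$ at every $\mu_n$. It differs from $\Delta$ by an element of $\mathcal P$, so it equals $\Delta$ by Lemma 7. For $|n|\ge2N$, the choice of $c_n$ gives $M^\circ(n+\eta_n)\mathbf 1=(-1)^ny_n\mathbf 1$. ∎

## 4. The averaged monodromy matrix

Write $\tau_xW=W(x+\cdot)$. Fix any $\xi\in A$ and define
$$
Z_n(W)=\frac{(-1)^n}{\pi^2}\int_0^\pi e^{-inxJ}M^\circ(n+\xi_n;\tau_xW)\,e^{inxJ}dx
=\begin{pmatrix}z_n^0&z_n^+\\z_n^-&-z_n^0\end{pmatrix}.\tag{15}
$$
The numbers $z_n^\pm$ play the role of the adapted Fourier coefficients of [4, 12].

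**Proposition 9.** *Let $W\in L^1$ and let $X$ be admissible. Then $W\in X$ if and only if $z^+,z^-\in\widehat X$.*

Smoothness will be handled by the following lemma. If $X$ is $W^{m,p}$ or $B^s_{p,q}$ with $p<\infty$, let $Y=L^p$. If $X$ is $C^m$, $C^\omega$ or $B^s_{\infty,q}$, let $Y=C$.

**Lemma 10.** *Let $f\in X^2$, and let $\Theta$ be a holomorphic map from a neighbourhood of $f$ in $Y^2$ to $Y^2$. Suppose $\Theta(\tau_xg)=\tau_x\Theta(g)$ for $g$ near $f$ and real $x$ near $0$. Then $\Theta(f)\in X^2$.*

*Proof.* A function lies in $W^{m,p}$ or $C^m$ exactly when its orbit $x\mapsto\tau_xf\in Y$ is of class $C^m$ near $0$. It lies in $C^\omega$ exactly when the orbit is analytic. These properties are preserved by $\Theta$.

Let $X=B^s_{p,q}$. Write $f=\sum_{j\ge0}g_j$, where $g_j$ is a trigonometric polynomial of degree at most $2^j$ and $(2^{js}\|g_j\|_Y)\in\ell^q$. Put $f_j=\sum_{l\le j}g_l$. For complex $|x|\le2^{-j}$ and $l\le j$, Bernstein's inequality gives
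$$\|\tau_xg_l-g_l\|_Y\le C2^{l-j}\|g_l\|_Y.$$
So $\tau_xf_j$ and $\tau_xf_{j-1}$ tend to $f$ as $j\to\infty$, uniformly in $|x|\le2^{-j}$.

The map $\Theta$ is Lipschitz near $f$. For $j$ larger than some $j_0$, the function $\Theta(\tau_xf_j)-\Theta(\tau_xf_{j-1})$ is therefore holomorphic in $|x|<2^{-j}$ and bounded by $C\|g_j\|_Y$. For real $x$ it equals $\tau_x\tilde g_j$, where $\tilde g_j=\Theta(f_j)-\Theta(f_{j-1})$. For a fixed integer $m>s$, Cauchy's estimate gives
$$\|\tilde g_j\|_Y+2^{-jm}\|\tilde g_j^{(m)}\|_Y\le C\|g_j\|_Y.$$
By the $J$-method description of $B^s_{p,q}=(L^p,W^{m,p})_{s/m,q}$, the sum $\sum_{j>j_0}\tilde g_j=\Theta(f)-\Theta(f_{j_0})$ lies in $X^2$. The function $\Theta(f_{j_0})$ is smooth by the first paragraph. ∎

*Proof of Proposition 9.* **Step 1: an explicit formula.** For odd $m$ and $r\ge0$, put
$$
T_{m,r}(f_1,\dots,f_m)(y)=\frac1\pi\int_{\Sigma_m}(\pi-2\sigma(s))^r\prod_{l=1}^mf_l(y+s_l-\sigma(s))\,ds.
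$$
Let $C_\pm$ be the convolution operator with multiplier $\pm i\xi_{\pm n}$. Insert (9) in (15) and substitute $y=x+\sigma(s)$. This gives $z_n^\pm=\widehat{\Phi^\pm}(\pm n)$, where
$$
\Phi^+=\sum_{m,r}\frac{C_+^r}{r!}T_{m,r}(u,v,\dots,u),\qquad
\Phi^-=\sum_{m,r}\frac{C_-^r}{r!}T_{m,r}(v,u,\dots,v).\tag{16}
$$
Convergence is checked in Step 2. The map $\Phi=(\Phi^+,\Phi^-)$ commutes with translations, and its term with $(m,r)=(1,0)$ is $W$. We must prove that $W\in X$ if and only if $\Phi(W)\in X$.

**Step 2: operator bounds.** Let $\|K\|_*=\max(\|K\|_{L^1\to L^1},\|K\|_{L^\infty\to L^\infty})$. By interpolation this norm dominates all $L^p$ operator norms. Let $\mathcal K$ be the $\|\cdot\|_*$-closure of the integral operators with trigonometric polynomial kernels.

The class $\mathcal K$ contains convolutions with $L^1$ functions. It is stable under composition with them and under multiplication by $e^{2ikx}$. Each $K\in\mathcal K$ maps $L^\infty$ into $C$ and satisfies $\|(1-\chi_N)K\|_*\to0$, where $\chi_N$ acts as a Fourier multiplier.

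For $m\ge3$, let $T^j$ be the operator $f_j\mapsto T_{m,r}(f_1,\dots,f_m)$, the other arguments being fixed in $L^1$. We claim that
$$
\|T^j\|_*\le\pi^r\sup_x\int_{\Sigma_{m-1}}\prod_{l\ne j}|f_l(x+s_l)|\,ds.\tag{17}
$$
For the $L^1$ bound, substitute $x=y-\sigma$ and integrate out $s_j$. For the $L^\infty$ bound, replace the variable $s_j$ by $\sigma\in[0,\pi]$; the Jacobian has modulus $1$. In both cases the other variables remain ordered, which proves (17).

The right side of (17) is at most $\pi^r\prod_{l\ne j}\|f_l\|_1$. If all $|f_l|\le\omega$, it is at most $\pi^r\|\omega\|_1^{m-1}/(m-1)!$.

Moreover, $T^j\in\mathcal K$. By the first of these bounds and density, it suffices to check this when the fixed arguments are exponentials. Then
$$T^jf(y)=e^{2iky}\int_{\Sigma_m}\psi(s)f(y+s_j-\sigma(s))\,ds$$
with $k\in\mathbb Z$ and $\psi$ bounded. For $m\ge3$ the linear form $s_j-\sigma(s)$ is nonzero, so this integral is a convolution with an $L^1$ function. The terms of (16) with $m=1$, $r\ge1$ are also such convolutions.

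Summing by means of the factorial bound, we obtain two conclusions.

* For $W\in L^1$ we have $\Phi(W)=W+K_WW$, where $K_W$ is a matrix with entries in $\mathcal K$.
* For $Y=L^p$ or $Y=C$, the map $\Phi$ is entire on $Y^2$, and $d\Phi(W)-I$ has entries in $\mathcal K$.

**Step 3: the spaces $Y=L^p$ and $Y=C$.** We have just seen that $W\in Y$ implies $\Phi(W)\in Y$. Conversely, write $K_W=K_0+K_1$, where $K_0$ has polynomial kernels and $\|K_1\|_*<1$. Then
$$W=(I+K_1)^{-1}(\Phi(W)-K_0W).$$
The Neumann series converges both on $L^1$ and on $Y$. So $\Phi(W)\in Y$ implies $W\in Y$.

**Step 4: the other spaces.** Take $Y$ as in Lemma 10. If $W\in X$, that lemma gives $\Phi(W)\in X$.

Conversely, let $\Phi(W)\in X$. Then $W\in Y$ by Step 3. As in Pöschel [12], we leave the low modes unchanged and put
$$\Psi=\chi_N+(1-\chi_N)\Phi.$$
For large $N$, the derivative $d\Psi(W)=I+(1-\chi_N)(d\Phi(W)-I)$ is invertible on $Y^2$. So $\Psi$ has a holomorphic local inverse $\Theta$ near $\Psi(W)$.

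The map $\Psi$ commutes with translations, and translations are strongly continuous on $Y$. Hence $\Theta$ commutes with small translations. Also $\Psi(W)\in X$, because $\Psi(W)-\Phi(W)$ is a trigonometric polynomial. Lemma 10 gives $W=\Theta(\Psi(W))\in X$. ∎

## 5. Proof of Theorem 1

Let $W\in L^1$. In (15), take $n+\xi_n$ to be the critical points of its discriminant, as in Lemma 5. Put
$$P_n=(-1)^nM^\circ(n+\xi_n)=\begin{pmatrix}p_n^0&p_n^+\\p_n^-&-p_n^0\end{pmatrix}.$$

We have $M(\lambda;\tau_xW)=E(x,\lambda)M(\lambda)E(x,\lambda)^{-1}$. Variation of constants gives $\dot M=M\int_0^\pi E^{-1}iJE\,dx$. Hence
$$\dot\Delta(\lambda)=\frac i2\int_0^\pi\operatorname{tr}\big(JM(\lambda;\tau_xW)\big)dx,$$
and so $z_n^0=0$ for large $|n|$. Moreover,
$$
\pi Z_n=\frac1\pi\int_0^\pi G_n(x)P_nG_n(x)^{-1}dx,\qquad G_n(x)=e^{-inxJ}E(x,n+\xi_n).
$$

By (6) and (9), the entries of $G(x)-I$ are continuous $A$-valued functions of $x$. The same holds for $G(x)^{-1}-I$, since $\det G=1$. Thus $\pi(0,z^+,z^-)^T=\Lambda(p^0,p^+,p^-)^T$, where the $3\times3$ matrix $\Lambda-I$ has entries in $A$. Since $\det\Lambda$ is a unit, we can invert $\Lambda$ and obtain
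$$
p^0,\quad p^+-\pi z^+,\quad p^--\pi z^-\ \in\ Az^++Az^-.\tag{18}
$$

**Necessity.** Let $W\in X$. Then $\Delta\in\mathcal D$, and $z^\pm\in\widehat X$ by Proposition 9. By (18),
$$
\Delta^\sharp(\xi)^2-1=(p^0)^2+p^+p^-=a_+(z^+)^2+a_0z^+z^-+a_-(z^-)^2,\tag{19}
$$
with $a_\pm\in A$ and $a_0\in\pi^2+A$. Let
$$\vartheta=\tfrac12\Big(a_0+\sqrt{a_0^2-4a_+a_-}\Big)\in\pi^2+A.$$
The right side of (19) equals
$$\vartheta^{-1}(\vartheta z^++a_-z^-)(a_+z^++\vartheta z^-),$$
which lies in $\Pi(X)$. By (8), $\gamma^2\in\Pi(X)$.

**Sufficiency.** Let $\Delta\in\mathcal D$ and $\gamma^2=ab$ with $a,b\in A$. In the notation of Lemma 5, put
$$
\eta=\kappa+\frac{a+b}4,\qquad y=i\sqrt{U(\eta)}\;\frac{a-b}4.
$$
Then $\eta,y\in A$, and (7) gives $\Delta^\sharp(\eta)^2-1=y^2$. Proposition 6 supplies $W\in L^1$ with discriminant $\Delta$ and $(M^\circ)^\sharp(\eta)\mathbf 1=y\mathbf 1$.

Let $X$ be any admissible space with $a,b\in\widehat X$. Then $y\in\widehat X$. Since $\gamma^2\in\widehat X$, (8) gives $\eta-\xi\in\widehat X$. By (5), both entries of
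$$P\mathbf 1=y\mathbf 1+\big((M^\circ)^\sharp(\xi)-(M^\circ)^\sharp(\eta)\big)\mathbf 1$$
lie in $\widehat X$.

By (18), $P\mathbf 1=\Lambda'(z^+,z^-)^T$, where $\Lambda'-\pi I$ has entries in $A$. Inverting $\Lambda'$ gives $z^\pm\in\widehat X$. Proposition 9 now gives $W\in X$. ∎

## 6. Proof of Theorem 3

We follow the scheme of random choice, truncation and iteration of de Leeuw, Kahane and Katznelson [3]. The additional ingredient is a random correction that makes products of coefficients exact.

**Lemma 11.** *For any $a,b,e\in\mathbb C$ there is a random vector $(\xi,\eta)$, taking at most two values, such that*
$$
(a+\xi)(b+\eta)=ab+e,\qquad \mathbb E\xi=\mathbb E\eta=0,\qquad \mathbb E|\xi|^2=\mathbb E|\eta|^2=|e|.
$$

*Proof.* We may assume $e\ne0$. For $|\zeta|=1$, the number $c=(b\zeta+a\bar\zeta)/\sqrt e$ changes sign under $\zeta\mapsto-\zeta$. By the intermediate value theorem, $c$ is real for some $\zeta$.

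The equation $t^2+ct-1=0$ then has one positive and one negative root. Let $t$ be the mean-zero random variable supported on these roots. Then $\mathbb Et^2=1-c\,\mathbb Et=1$. Take $\xi=t\zeta\sqrt e$ and $\eta=t\bar\zeta\sqrt e$. We get $(a+\xi)(b+\eta)=ab+e(ct+t^2)=ab+e$. ∎

*Proof of (a).* We use normalized measure on $\mathbb T$. Let $w\in\ell^1$.

**Claim.** *Suppose $f,g\in C$, $\|f\|_\infty,\|g\|_\infty\le1$ and $\|w-\hat f\hat g\|_{\ell^1}\le\epsilon^2$, where $0<\epsilon\le1$. Then there are $f_1,g_1\in C$, bounded by $\epsilon^{1/2}$, such that*
$$\|w-(\hat f+\hat f_1)(\hat g+\hat g_1)\|_{\ell^1}\le C_0\epsilon^3,$$
*where $C_0$ is an absolute constant.*

Put $e=w-\hat f\hat g$. Choose a finite set $\Omega\subset\mathbb Z$ with $\sum_{n\notin\Omega}|e_n|\le\epsilon^3$. Apply Lemma 11 to $(\hat f(n),\hat g(n),e_n)$, independently for $n\in\Omega$, and put
$$F=\sum_{n\in\Omega}\xi_ne^{2inx},\qquad G=\sum_{n\in\Omega}\eta_ne^{2inx}.$$
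Symmetrization with independent random signs, followed by Khintchine's inequality, gives
$$
\mathbb E\|F\|_{10}\le2\,\mathbb E\Big\|\sum\pm\xi_ne^{2inx}\Big\|_{10}\le C\,\mathbb E\Big(\sum|\xi_n|^2\Big)^{1/2}\le C\epsilon.
$$
The same bound holds for $G$. Fix an outcome with $\|F\|_{10}+\|G\|_{10}\le2C\epsilon$. By construction,
$$\|w-(\hat f+\hat F)(\hat g+\hat G)\|_{\ell^1}\le\epsilon^3.$$

Let $f_1=F/\max(1,\epsilon^{-1/2}|F|)$, and define $g_1$ from $G$ in the same way. These functions are continuous and bounded by $\epsilon^{1/2}$. Also
$$\|F-f_1\|_2^2\le\epsilon^{-4}\|F\|_{10}^{10}\le C'\epsilon^6,$$
and likewise for $G$. The claim follows from Parseval's identity and the Cauchy–Schwarz inequality.

Now let $\epsilon_0=\min(\frac14,\frac1{16C_0})$ and $\epsilon_j=4^{-j}\epsilon_0$. By scaling we may assume $\|w\|_{\ell^1}\le\epsilon_0^2$. Start from $f=g=0$ and apply the claim repeatedly. This is possible because $C_0\epsilon_j^3\le\epsilon_{j+1}^2$ and $\sum\epsilon_j^{1/2}\le1$. The corrections sum uniformly to $f,g\in C$ with $\hat f\hat g=w$. The inclusion $\Pi(C)\subset\ell^1$ is clear.

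*Proof of (b).* By (a), $\Pi(C)=\Pi(L^p)=\ell^1$ for $2\le p\le\infty$. Apply Theorem 1.

*Proof of (c).* Theorem 1 gives $\sum|n|^{2s}|\gamma_n|^2<\infty$. By (a), for $n\ne0$ we can write $\gamma_n^2=(|n|^{-s}\hat f(n))(|n|^{-s}\hat g(n))$ with $f,g\in C$. For integer $s$, replace $|n|^{-s}$ by $n^{-s}$ in both factors. Each factor is then the coefficient sequence of an integral of order $s$ of a continuous function, and such an integral lies in $H^s\cap C^s$. Apply the last assertion of Theorem 1. ∎

**Remark.** Part (b) fails within the self-adjoint class $v=\bar u$. There $z_n^-=\overline{z_n^+}$, so (8) and (19) give $|\gamma_n|\asymp|z_n^+|$ for large $|n|$. By [6], every nonnegative $\ell^2$ sequence is the sequence of gap lengths of a self-adjoint $L^2$ potential. Take $|\gamma_{2^m}|=1/m$ and all other gaps zero. If a bounded self-adjoint potential had these gaps, Proposition 9 would give a bounded function with lacunary, non-summable Fourier coefficients. This contradicts Sidon's theorem.

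## 7. Proofs of Theorems 2 and 4

The substitution $\Delta(\lambda)\mapsto-\Delta(\lambda+1)$ preserves $\mathcal D$, shifts the sequence $\gamma^2$, and interchanges the two types of spectrum. Since $\Pi(L^p)$ is shift invariant, it suffices to treat $\theta=0$.

If $\Delta_1,\Delta_2\in\mathcal D$ have the same periodic spectrum, then $(\Delta_1-1)/(\Delta_2-1)$ is entire. By (F1) it tends to $1$ on the circles $|\lambda|=2N+1$. Hence $\Delta_1=\Delta_2$.

Note also that a sequence lies in $\widehat{L^p}$ exactly when its even and odd subsequences do. The same is therefore true of $\Pi(L^p)$.

### Proof of Theorem 2

The Salem–Cohen factorization theorem [2] states that $L^1*L^1=L^1$, that is, $\Pi(L^1)=A$. By Lemma 5, $\gamma^2\in A$ for every $\Delta\in\mathcal D$. So the first assertion follows from Theorem 1.

Let $\Delta\in\mathcal D$. By (F1) and Rouché's theorem, $\Delta-1$ has $4N+2$ zeros in $|\lambda|<2N+1$ for large $N$. They can therefore be enumerated as in (2), with
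$$
\alpha_n=2\kappa_{2n},\qquad \beta_n=\kappa_{2n}^2-\gamma_{2n}^2/4\qquad\text{for large }|n|.\tag{20}
$$
Hence $\alpha,\beta\in A$.

Conversely, suppose first that $\alpha,\beta$ are small in $A$. Then $Q(z)=z^2-\alpha z+\beta$ is invertible in $R$ on $|z|=\frac12$, and the roots of each $Q_n$ lie inside this circle. For an entire $R$-valued function $G$, put
$$\ell_j(G)=\frac1{2\pi i}\oint_{|z|=1/2}z^jG(z)Q(z)^{-1}dz,\qquad j=0,1.$$
Both vanish exactly when $Q_n$ divides $G_n$ for every $n$.

For $k\in L^1(-\pi,\pi)$ let $G_k(z)=(\mathcal Fk(2n+z))_n$. The operator $k\mapsto(\ell_0(G_k),\ell_1(G_k))\in A^2$ depends continuously on $(\alpha,\beta)$ in norm. At $\alpha=\beta=0$ it gives the integrals against $e^{2int}$ of the two functions
$$i\big(tk(t)+(t-\pi)k(t-\pi)\big),\qquad k(t)+k(t-\pi),\qquad 0<t<\pi.$$
These depend on $(k(t),k(t-\pi))$ through a matrix of constant nonzero determinant. So the operator is an isomorphism at $\alpha=\beta=0$, and hence for small $\alpha,\beta$.

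Regard $\cos\pi z-1$ as a constant sequence. Then $\ell_j(\cos\pi z-1)$ lies in $R$ and has limit $0$, so it lies in $A$. We can therefore choose $k$ with $\ell_j(\cos\pi z-1+G_k)=0$ for $j=0,1$. For $\Delta=\cos\pi\lambda+\mathcal Fk$, the function $\Delta-1$ vanishes on the multiset (2). By the count above it has no other zeros.

For general $\alpha,\beta\in A$, apply this to $(1-\chi_N)\alpha$ and $(1-\chi_N)\beta$. Then move finitely many zeros by (F2). ∎

### Proof of Theorem 4

By Theorem 3 we may assume $4/3\le p\le2$. Write $\Pi=\Pi(L^p)$. The Hausdorff–Young inequality gives $\Pi\subset\ell^2$. Moreover,
$$
\Pi+\ell^1\subset\Pi.\tag{21}
$$
Indeed, the equation $(a_n+x)(b_n+x)=a_nb_n+e_n$ has a root $x_n$ with $|x_n|\le|e_n|^{1/2}$, and $\ell^2\subset\widehat{L^p}$.

**(a)** Let $\Delta=\cos\pi\lambda+f$ with $f=\mathcal Fk$. Put $\phi_n=(-1)^nf(n)$ and $\psi_n=(-1)^n\dot f(n)$. Evaluating (7) and its derivative at $z=0$ gives
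$$
\phi(2+\phi)=U(0)(\gamma^2/4-\kappa^2),\qquad
2(1+\phi)\psi=U'(0)(\gamma^2/4-\kappa^2)+2U(0)\kappa.
$$
Hence
$$
\gamma^2/4-\kappa^2=(\text{unit})\cdot\phi,\qquad \kappa\in R\phi+R\psi.\tag{22}
$$

Suppose $\phi\in\Pi$. Then $k\in L^2$, so $\psi$ and $\kappa$ lie in $\ell^2$. By (21) and (22), $\gamma^2\in\Pi$.

Conversely, suppose $\gamma^2\in\Pi$. Since $\kappa\in A$, (22) gives
$$f(n)=e_n+a_nf(n)+b_n\dot f(n),\qquad e\in\ell^2,\quad a,b\in A.$$
Replace $a,b$ by $(1-\chi_N)a$ and $(1-\chi_N)b$, and change finitely many $e_n$. We may thus assume that $a,b$ are small in $A$ and that the identity holds for all $n$.

It then reads $k=k_0+Kk$, where $k_0\in L^2$ and $K$ has norm less than $1$ on both $L^1$ and $L^2$. So $k\in L^2$, and again $\kappa\in\ell^2$. By (21) and (22), $\phi\in\Pi$. Since $\Pi$ is invariant under multiplication by $(-1)^n$, Theorem 1 proves (a).

**(b)** For an $L^p$ potential, (20), (22) and the proof of (a) give $\alpha\in\ell^2$ and $\beta\in\Pi$. So in both directions we may assume $\alpha,\beta\in\ell^2\subset A$. Let $\Delta\in\mathcal D$ be the function supplied by Theorem 2.

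By (20) and (22), $(\phi_{2n})_n\in\Pi$ if and only if $\beta\in\Pi$. It remains to treat the odd indices. We have
$$
\Delta(\lambda)-1=(\cos\pi\lambda-1)\prod_n\Big(1+\frac{\alpha_n}{2n-\lambda}+\frac{\beta_n}{(2n-\lambda)^2}\Big).
$$
Indeed, the two sides are entire with the same zeros. Their ratio tends to $1$ on the circles $|\lambda|=2N+1$, by (F1) and the Cauchy–Schwarz inequality.

Let $w_{nk}$ be the summand in (4). Setting $\lambda=2k+1$ gives
$$1+\phi_{2k+1}/2=\prod_n(1+w_{nk}).$$
Here $\sum_n|w_{nk}|\to0$ as $|k|\to\infty$, and $\sum_{n,k}|w_{nk}|^2<\infty$. Therefore
$$\Big(\log(1+\phi_{2k+1}/2)-\sum_nw_{nk}\Big)_k\in\ell^1.$$
The sequence of logarithms is a unit times $(\phi_{2k+1})_k$. By (21), condition (4) is equivalent to $(\phi_{2k+1})_k\in\Pi$. Part (a) completes the proof. ∎
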